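\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RCA}{\ensuremath{\mathbf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathbf{WKL}}}
\newcommand{\RWKL}{\ensuremath{\mathbf{RWKL}}}
\newcommand{\WWKL}{\ensuremath{\mathbf{WWKL}}}
\newcommand{\DNR}{\ensuremath{\mathbf{DNR}}}
\newcommand{\COH}{\ensuremath{\mathbf{COH}}}
\newcommand{\SRT}{\ensuremath{\mathbf{SRT}^2_2}}
\newcommand{\RT}{\ensuremath{\mathbf{RT}^2_2}}
\newcommand{\dnr}{\mathrm{DNR}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\w}{\mathsf{w}}
\newcommand{\PP}{\mathcal{P}}
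\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{A Dichotomy Below \WKL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a computable infinite binary tree with the following property: every infinite homogeneous set which is not of PA degree is hyperimmune, and its jump computes a function diagonally non-recursive relative to $\emptyset'$. Consequently Ramsey-type weak K\"onig's lemma, \RWKL, is equivalent to \WKL{} in every $\omega$-model of computably dominated sets and in every $\omega$-model of $\Delta^0_2$ sets. In particular, Liu's theorem on avoiding PA degrees cannot be combined with either of the two classical basis theorems.

We then show that no computable bound can be placed on the diagonally non-recursive function, even if \RWKL{} is strengthened to stable Ramsey's theorem for pairs. It follows that \SRT{} does not imply the disjunction of \WKL{} and \COH.
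\end{abstract}

\maketitle

\section{Introduction}

Weak K\"onig's Lemma (\WKL) is the form in which compactness enters reverse mathematics. Its weakness is usually measured by two basis theorems of Jockusch and Soare \cite{JS}: every infinite computable binary tree has a low path, and has a computably dominated path. Flood's principle \RWKL{} \cite{Flood} asks only for an infinite set on which some path is constant. It follows both from \WKL{} and from stable Ramsey's theorem for pairs (\SRT), and it is commonly described as the compactness contained in Ramsey's theorem for pairs. By Liu's theorem \cite{Liu}, each of its computable instances has a solution which is not of PA degree, so it is strictly weaker than \WKL.

None of the familiar weakenings of \WKL{} implies \RWKL. Flood and Towsner \cite{FT} proved this for \DNR, and asked about the bounded principles $d$-\DNR. Bienvenu, Patey, and Shafer \cite{BPS} proved it for \WWKL, and Patey \cite{PateyColor} for $d$-\DNR{} whenever $d$ is computable, nondecreasing and unbounded. (The last two results hold even for a graph coloring consequence of \RWKL.) Each proof builds an instance tailored to the principle at hand. In the other direction, Patey observed \cite[\S3]{PateyOpen} that every known construction of a non-PA solution is a variant of Mathias forcing. This leaves open whether \RWKL{} behaves like a weak compactness principle at all. Can a solution avoid the PA degrees while remaining low, or computably dominated?

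In Section \ref{sec:dichotomy} we show that it cannot, and that one tree accounts for this (Theorem \ref{thm:main}):
\begin{quote}
There is a computable infinite binary tree such that every infinite homogeneous set either has PA degree, or is hyperimmune and has a jump which computes a $\dnr^{\emptyset'}$ function.
\end{quote}
So in an $\omega$-model, \RWKL{} holds either because all of \WKL{} does, or in the presence of sets which \WKL{} could never supply. To show that a principle does not imply \RWKL, it is now enough to find an $\omega$-model of it in which \WKL{} fails and all sets are computably dominated, or all sets are $\Delta^0_2$. No instance of \RWKL{} has to be built. Example \ref{ex:wwkl} recovers the separations from \DNR{} and \WWKL{} in this way.

The construction uses a tree of strategies. It borrows from \cite{FT} the idea of leaving part of a path free to be reflected until a strategy acts, and from Jockusch and Stephan \cite{JSt} the link between thin sets and diagonally non-recursive jumps. The new ingredient is a way to code infinitely many PA sets into the same bits, each at its own scale.

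In Section \ref{sec:srt} we show that the conclusion about the jump cannot be improved by any computable bound. We build an $\omega$-model of \SRT{} in which no set computes a computably bounded $\dnr$ function and no jump computes a computably bounded $\dnr^{\emptyset'}$ function (Theorem \ref{thm:model}). Thus \SRT{} does not imply $\WKL\vee\COH$. The two non-implications were known separately, the first from Liu \cite{Liu} and the second from Monin and Patey \cite{MP}, whose forcing takes place over a Scott set. (Patey had also extended the first to $d$-\DNR; see \cite[\S6]{FT}.) Our forcing combines Liu's conditions with many parts and the products of largeness classes in \cite{MP}, which we phrase in terms of ultrafilters.

\section{Principles and Definitions}

We work with $\omega$-models of \RCA, that is, with Turing ideals. Sets are identified with their characteristic functions. For a binary string $\sigma$, we write $\sigma\sqsubseteq X$ if $\sigma$ is an initial segment of the string or set $X$, and $\sigma\subseteq X$ if $\{x\mid\sigma(x)=1\}\subseteq X$.

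\begin{definition}
A set $H$ is \emph{homogeneous} for an infinite tree $T\subseteq 2^{<\omega}$ if at every level of $T$ there is a string which is constant on the elements of $H$ in its domain. \RWKL{} states that every infinite binary tree has an infinite homogeneous set.
\end{definition}

By K\"onig's lemma, $H$ is homogeneous for $T$ exactly when some path through $T$ is constant on $H$. That path need not belong to the model.

\begin{definition}
A total function $f$ is $\dnr^X$ if $f(e)\neq\Phi^X_e(e)$ whenever $\Phi^X_e(e)$ converges. We omit $X$ when it is $\emptyset$. The function is \emph{$d$-bounded} if $f(e)<d(e)$ for all $e$, and \emph{computably bounded} if it is $d$-bounded for some computable $d$. The principles \DNR{} and $d$-\DNR{} assert that for every $X$ there is a $\dnr^X$ function, respectively a $d$-bounded one. A set has \emph{PA degree} (over $X$) if it computes a $\{0,1\}$-valued $\dnr$ (respectively $\dnr^X$) function.
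\end{definition}

\begin{definition}
An infinite set $H$ is \emph{hyperimmune} if there is no computable $h$ such that $H$ meets $[n,h(n))$ for every $n$. A set $X$ is \emph{computably dominated} if every $X$-computable function is computably bounded, and \emph{high} if $\emptyset''\leq_T X'$.
\end{definition}

\WWKL{} is the restriction of \WKL{} to trees of positive measure. \SRT{} states that every coloring $c:[\omega]^2\to2$ for which each $\lim_yc(x,y)$ exists has an infinite homogeneous set. \COH{} states that for every sequence of sets $R_n$ there is an infinite set which, for each $n$, is almost contained in $R_n$ or in its complement.

We use the following known facts. The first three can be found in \cite{DH}.
\begin{enumerate}
\item[(F1)] Emptiness of a $\Pi^0_1(X)$ class is uniformly $\Sigma^0_1(X)$. Every member of a finite $\Pi^0_1(X)$ class is $X$-computable. The image of a $\Pi^0_1(X)$ class under a total computable map of Cantor space is a $\Pi^0_1(X)$ class.
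\item[(F2)] (Martin) A set is high if and only if it computes a function which dominates every total computable function.
\item[(F3)] (Arslanov, relativized) If $B\geq_T\emptyset'$ is c.e.\ in $\emptyset'$ and computes a $\dnr^{\emptyset'}$ function, then $B\equiv_T\emptyset''$.
\item[(F4)] \cite{CJS} An ideal satisfies \SRT{} if and only if, for each $Z$ in it and each $A\leq_T Z'$, it contains an infinite subset of $A$ or of $\overline A$.
\item[(F5)] \cite{JSt} Every ideal satisfying \COH{} contains a set whose jump computes a $\{0,1\}$-valued $\dnr^{\emptyset'}$ function.
\end{enumerate}

\section{\RWKL{} implies \WKL{} or hyperimmunity}\label{sec:dichotomy}

\subsection{The one step case}

We begin with an informal account, on which the proof does not depend. Suppose $\omega$ has been computably divided into finite blocks, and let $P$ range over the $\{0,1\}$-valued $\dnr$ functions. Label each point $x$ of the $m$-th block with a pair of distinct strings of length $m$, and put $A^P(x)=1$ exactly when $P$ extends the second string.

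Suppose that, in infinitely many blocks, $H$ contains a point with every label. Then for distinct $P$ and $Q$, the sets $A^P$ and $A^Q$ differ at some point of $H$. So for each $b<2$, at most one $P$ makes $A^P$ equal to $b$ on $H$. If there is such a $P$, it is the only member of a $\Pi^0_1(H)$ class, and $H$ computes it.

The blocks have to be long compared with the gaps of $H$. We therefore need a system of blocks for every computable function, and all the systems must share the same bits. This raises two difficulties.

First, the systems compete. We let each system override later ones, but only on boundedly many patterns at each point. A later system uses $k$-tuples in place of pairs, with $k$ so large that most entries survive. It then learns only that there are fewer than $k$ candidates for $P$, but this is enough.

Second, a system which comes from a partial function may have a last block that never ends. Inside each block we therefore run fresh copies of the later systems, and add their output modulo $2$. If the block never ends, the copies see only a correction determined by finitely many bits. If it does end, we freeze their variables, so that they no longer affect the coding in that block.

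\subsection{Labels and Strategies}

A \emph{pattern} is a finite partial function from $\omega\times\omega$ to $2$, and a \emph{label} is a finite sequence of patterns. Fix a computable list $\ell_0,\ell_1,\ldots$ of all labels. Fix a computable nondecreasing $N\geq1$ such that every label of length at most $m$, all of whose patterns have domain within $[0,m]^2$, is $\ell_y$ for some $y<N(m)$. Put $k_e=2\cdot3^e$, so that
\begin{equation}\label{eq:k}
\sum_{n<e}k_n=3^e-1<k_e/2.
\end{equation}

Labels will be assigned to points by a uniformly computable sequence of total functions $f_i$, defined as follows.
\begin{itemize}
\item $f_{2e}(x)$ is the result of running $\Phi_e(e)$ for $x$ steps, with the stage $x$ approximation to $\emptyset'$ as oracle. It is $0$ if there is no result.
\item Let $t^e_0=0$. Let $t^e_{n+1}$ be the least $t>t^e_n$, if any, such that $\Phi_e(t^e_n)$ converges within $t$ steps to a value at most $t$. Then $f_{2e+1}(x)=a$, where $\langle a,a'\rangle$ is the largest $n$ for which $t^e_n$ is defined and at most $x$.
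\end{itemize}

A \emph{node} is a finite string over $\{\infty,\w\}$. A node of length $e=\langle i,j\rangle$ uses $f_i$ to assign labels and $\Phi_j$ to measure its blocks. At any time finitely many nodes are \emph{active}, and an active node $\alpha$ has a \emph{column} $c(\alpha)$ and a \emph{marker} $m(\alpha)$. Initially no node is active.

Stage $s$ begins by visiting the empty node. On visiting a node $\alpha$ of length $\langle i,j\rangle$, we do one of three things.
\begin{enumerate}
\item If $\alpha$ is not active, we activate it, set $c(\alpha)=m(\alpha)=s$, and end the stage.
\item If $\alpha$ is active and $\Phi_j(m(\alpha))$ converges within $s$ steps to a value at most $s$, then $\alpha$ \emph{closes a block}. We reset $m(\alpha)$ to $s$. We deactivate every active node extending $\alpha\cat\w$, and declare its column \emph{cancelled at stage $s$}. We then visit $\alpha\cat\infty$.
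\item Otherwise we visit $\alpha\cat\w$.
\end{enumerate}
Each stage ends, since only finitely many nodes are active. The active nodes are closed under initial segments, and no column is issued twice.

\begin{lemma}\label{lem:path}
Let $\alpha_0$ be the empty node. Let $\alpha_{e+1}=\alpha_e\cat\infty$ if $\alpha_e$ closes infinitely many blocks, and $\alpha_{e+1}=\alpha_e\cat\w$ otherwise. Then each $\alpha_e$ is visited infinitely often and is active from some stage on. If $e=\langle i,j\rangle$ and $\Phi_j$ is total, then $\alpha_e$ closes infinitely many blocks.
\end{lemma}
\begin{proof}
The empty node is visited at every stage and is never deactivated. Assume the first claim for $\alpha_e$. The node $\alpha_e\cat\infty$ is visited whenever $\alpha_e$ closes a block, and is deactivated only together with $\alpha_e$. If $\alpha_e$ closes only finitely many blocks, then $\alpha_e\cat\w$ is visited at almost every visit to $\alpha_e$, and is deactivated only finitely often. In either case $\alpha_{e+1}$ is activated after its last deactivation. The final claim follows from the first and rule (2).
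\end{proof}

\subsection{The Tree}

For $P:\omega\times\omega\to2$, let $P_c(q)=P(c,q)$. Let $D_s(q)=1$ if $\Phi_q(q)$ converges within $s$ steps to $0$, and $D_s(q)=0$ otherwise.

\begin{definition}
$\PP$ is the class of all $P:\omega\times\omega\to2$ such that, for all $c$, $q$ and $s$:
\begin{itemize}
\item if $c$ has not been cancelled by the end of stage $s$, and $\Phi_q(q)$ converges within $s$ steps, then $P_c(q)\neq\Phi_q(q)$, and
\item if $c$ is cancelled at stage $s$, then $P_c=D_s$.
\end{itemize}
\end{definition}

This is a $\Pi^0_1$ class. It is nonempty, because $D_s$ obeys every constraint imposed before stage $s$. If $c$ is never cancelled, then $P_c$ is $\dnr$ for every $P\in\PP$. If $c$ is cancelled, then $P_c$ is the same for every $P\in\PP$.

We now attach a set $A^P$ to each $P$. To define $A^P(x)$, we use the active nodes, columns and markers as they stand at the end of stage $x$. The \emph{window} of an active node $\alpha$ is
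\[V_x(\alpha)=\{c(\beta)\mid\beta=\alpha,\text{ or }\beta\text{ is active and extends }\alpha\cat\infty\}\times[0,m(\alpha)).\]
Let $|\alpha|=e=\langle i,j\rangle$ and $\ell=\ell_{f_i(x)}$. We say that $\alpha$ \emph{catches} $P$ at $x$ if $P\uh V_x(\alpha)=\ell(r)$ for some $r<\min(|\ell|,k_e)$. The least such $r$ is the \emph{index} of the catch.

\begin{definition}
Put $v_x(\alpha,P)=0$ if $\alpha$ is not active. For active $\alpha$, define by recursion from the leaves
\begin{align*}
u_x(\alpha,P)&=\begin{cases}
r\bmod2&\text{if $\alpha$ catches $P$ at $x$ with index $r$},\\
v_x(\alpha\cat\infty,P)&\text{if $\alpha$ does not catch $P$ at $x$},
\end{cases}\\
v_x(\alpha,P)&=\big(u_x(\alpha,P)+v_x(\alpha\cat\w,P)\big)\bmod2.
\end{align*}
Let $A^P(x)=v_x(\alpha_0,P)$. Let $T$ be a computable tree whose paths are the sets $A^P$ with $P\in\PP$.
\end{definition}

The map $P\mapsto A^P$ is total and computable, so $T$ exists by (F1). It is infinite because $\PP$ is nonempty.

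\begin{lemma}\label{lem:windows}
Let $\alpha$ be active at the end of stage $x$.
\begin{enumerate}
\item If $\beta$ is active and extends $\alpha\cat\infty$, then $V_x(\beta)\subseteq V_x(\alpha)$.
\item $V_x(\alpha)\subseteq[0,m(\alpha)]^2$, and the window does not change as long as $\alpha$ stays active and closes no block.
\item $u_x(\alpha,P)$ depends only on $P\uh V_x(\alpha)$.
\item For every node $\gamma$, $v_x(\gamma,P)$ depends only on the columns $P_{c(\beta)}$, where $\beta$ ranges over the active nodes extending $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
A node $\beta$ extending $\alpha\cat\infty$ is visited only at stages when $\alpha$ closes a block. It is deactivated only at such a stage, or together with $\alpha$. Hence $c(\beta)\leq m(\beta)\leq m(\alpha)$ whenever $\beta$ is active, and (1) and (2) follow. By induction from the leaves, $v_x(\gamma,P)$ depends only on the restriction of $P$ to the windows of the active nodes extending $\gamma$. This gives (4), and together with (1) it gives (3).
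\end{proof}

\subsection{Decoding}

Suppose $f_i$ takes every value infinitely often on $H$. Let $g_{H,i}(m)$ be the least $z$ such that $f_i$ takes every value below $N(m)$ on $H\cap[m,z)$. This function is $H$-computable and nondecreasing.

\begin{lemma}\label{lem:decode}
Let $H$ be homogeneous for $T$, and suppose $f_i$ takes every value infinitely often on $H$. Write $g=g_{H,i}$. If some computable $h$ satisfies $h(m)\geq g(g(m))$ for infinitely many $m$, then $H$ has PA degree.
\end{lemma}
\begin{proof}
We may assume that $h$ is nondecreasing. Let $h=\Phi_j$, $e=\langle i,j\rangle$, $\alpha=\alpha_e$ and $k=k_e$. Call $n\leq e$ \emph{open} if $\alpha_{n+1}=\alpha_n\cat\w$, and \emph{closing} otherwise. By Lemma \ref{lem:path}, $e$ is closing. Choose $s_0$ so that, from the end of stage $s_0$ on, $\alpha_0,\ldots,\alpha_e$ stay active and no $\alpha_n$ with $n$ open closes a block. Let $c$ be the column of $\alpha$ from then on. It is never cancelled.

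Fix $P^*\in\PP$ and $b<2$ such that $A^{P^*}$ equals $b$ on $H$. Let $V^*$ be the union of the windows $V_{s_0}(\alpha_n)$ for open $n$, and put
\[\mathcal H=\{P\in\PP\mid A^P\text{ equals $b$ on $H$, and }P\uh V^*=P^*\uh V^*\}.\]
Since $V^*$ is finite, this is a nonempty $\Pi^0_1(H)$ class. So $\{P_c\mid P\in\mathcal H\}$ is a nonempty $\Pi^0_1(H)$ class of $\{0,1\}$-valued $\dnr$ functions. We show that it has fewer than $k$ members. The lemma then follows from (F1).

Suppose instead that $P^0,\ldots,P^{k-1}\in\mathcal H$ have pairwise distinct $c$-th columns. Choose $n_0\geq k$ so that the strings $P^r_c\uh n_0$ are pairwise distinct.

\emph{Step 1: we find a point of $H$ at which $\alpha$ catches each $P^r$ with index $r$.}
Let $m_0<m_1<\cdots$ be the stages after $s_0$ at which $\alpha$ closes a block, so that $m_{t+1}\geq h(m_t)$. We claim that $g(m_t)\leq m_{t+1}$ for infinitely many $t$. Take a large $m$ with $h(m)\geq g(g(m))$, and let $m_t\leq m<m_{t+1}$. If $g(m)\leq m_{t+1}$, then $g(m_t)\leq m_{t+1}$. Otherwise
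\[g(m_{t+1})\leq g(g(m))\leq h(m)\leq h(m_{t+1})\leq m_{t+2}.\]
This proves the claim.

Fix $t$ with $m_t\geq n_0$ and $g(m_t)\leq m_{t+1}$. By Lemma \ref{lem:windows}(2), the window $V_x(\alpha)$ is the same set $V\subseteq[0,m_t]^2$ for all $x\in[m_t,m_{t+1})$. Since $V$ contains $\{c\}\times[0,n_0)$, the patterns $P^r\uh V$ are pairwise distinct. The label $(P^r\uh V)_{r<k}$ is $\ell_y$ for some $y<N(m_t)$. By the definition of $g$, there is an $x\in H\cap[m_t,m_{t+1})$ with $f_i(x)=y$. For this $x$,
\begin{equation}\label{eq:parity}
u_x(\alpha,P^r)=r\bmod2\qquad\text{for all }r<k.
\end{equation}

\emph{Step 2: we examine the nodes $\alpha_n$, for $n\leq e$, at this $x$.}
\begin{enumerate}
\item[(a)] If $n$ is open, then $V_x(\alpha_n)\subseteq V^*$ by Lemma \ref{lem:windows}(2). So $u_x(\alpha_n,P^r)$ does not depend on $r$, by Lemma \ref{lem:windows}(3).
\item[(b)] If $n$ is closing, then $\alpha_n$ closes a block after stage $x$. Hence every node which extends $\alpha_n\cat\w$ and is active at the end of stage $x$ later has its column cancelled. So $v_x(\alpha_n\cat\w,P^r)$ does not depend on $r$, by Lemma \ref{lem:windows}(4).
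\item[(c)] If $n<e$ is closing, then $V\subseteq V_x(\alpha_n)$ by Lemma \ref{lem:windows}(1). So the patterns $P^r\uh V_x(\alpha_n)$ are pairwise distinct, and $\alpha_n$ catches at most $k_n$ of the $P^r$ at $x$.
\end{enumerate}

\emph{Step 3: two of the $P^r$ give different bits at $x$.}
By (c) and \eqref{eq:k}, there are an even $r<k$ and an odd $r'<k$ such that neither $P^r$ nor $P^{r'}$ is caught at $x$ by any $\alpha_n$ with $n<e$ closing. We show by downward induction on $n\leq e$ that
\[v_x(\alpha_n,P^r)\neq v_x(\alpha_n,P^{r'}).\]
For $n=e$ this follows from \eqref{eq:parity} and (b). Let $n<e$, and let $P$ be $P^r$ or $P^{r'}$. Working modulo $2$, we have
\[v_x(\alpha_n,P)=v_x(\alpha_{n+1},P)+\begin{cases}
u_x(\alpha_n,P)&\text{if $n$ is open},\\
v_x(\alpha_n\cat\w,P)&\text{if $n$ is closing}.
\end{cases}\]
By (a) or (b), the last term is the same for both choices of $P$. This completes the induction.

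Taking $n=0$ gives $A^{P^r}(x)\neq A^{P^{r'}}(x)$. But $x\in H$, so both values are $b$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be an infinite homogeneous set for the computable tree $T$. If $H$ is not of PA degree, then $H$ is hyperimmune and $H'$ computes a $\dnr^{\emptyset'}$ function.
\end{theorem}
\begin{proof}
Suppose $H$ is not hyperimmune. Let $\Phi_e$ be a total function such that $H$ meets every interval $[n,\Phi_e(n))$. Then every $t^e_n$ is defined, and $H$ meets every interval $[t^e_n,t^e_{n+1})$. When $n=\langle a,a'\rangle$, the function $f_{2e+1}$ has the constant value $a$ on this interval. So $f_{2e+1}$ takes every value infinitely often on $H$, and $g_{H,2e+1}$ is computably bounded. Its composition with itself is then computably bounded too, and $H$ has PA degree by Lemma \ref{lem:decode}.

We turn to the jump. If $H$ is high, then $H'$ computes $\emptyset''$, and hence a $\dnr^{\emptyset'}$ function. So assume that $H$ is neither high nor of PA degree. By (F2), every $H$-computable function is exceeded infinitely often by some computable function. By Lemma \ref{lem:decode}, no $f_i$ takes every value infinitely often on $H$.

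Given $e$, the oracle $H'$ can therefore find $y$ and $m$ such that $f_{2e}$ does not take the value $y$ on $H\cap[m,\infty)$. Call this value $F(e)$. If $\Phi^{\emptyset'}_e(e)$ converges, then $f_{2e}(x)=\Phi_e^{\emptyset'}(e)$ for almost all $x$. Since $H$ is infinite, $F(e)\neq\Phi_e^{\emptyset'}(e)$.
\end{proof}

In particular, every infinite homogeneous set for $T$ which is low or computably dominated has PA degree.

\subsection{Consequences for $\omega$-Models}

The construction relativizes to any oracle $X$. It gives an $X$-computable infinite tree $T^X$ with the following property. If $H$ is infinite and homogeneous for $T^X$, and $X\oplus H$ is not of PA degree over $X$, then $H$ is hyperimmune relative to $X$ and $(X\oplus H)'$ computes a $\dnr^{X'}$ function.

\begin{cor}\label{cor:dichotomy}
Let $\I$ be an ideal which satisfies \RWKL{} but not \WKL. For every $X\in\I$, the ideal contains a set which is hyperimmune relative to $X$, and a set whose jump computes a $\dnr^{X'}$ function.
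\end{cor}
\begin{proof}
Since \WKL{} fails, there is an $X_0\in\I$ such that no member of $\I$ has PA degree over $X_0$. Let $H\in\I$ be an infinite homogeneous set for $T^{X\oplus X_0}$. Then $X\oplus X_0\oplus H$ is not of PA degree over $X\oplus X_0$, so $H$ and $X\oplus X_0\oplus H$ are the required sets.
\end{proof}

\begin{cor}\label{cor:same}
Let $\I$ be an ideal. Suppose that all its members are computably dominated, or that all its members are $\Delta^0_2$. Then $\I$ satisfies \RWKL{} if and only if it satisfies \WKL.
\end{cor}
\begin{proof}
\WKL{} implies \RWKL. Suppose $\I$ satisfies \RWKL{} but not \WKL. By Corollary \ref{cor:dichotomy} it contains a hyperimmune set, which is not computably dominated.

Now suppose all members of $\I$ are $\Delta^0_2$. Choose $Y\in\I$ such that $Y'$ computes a $\dnr^{\emptyset'}$ function. Since $Y'$ is c.e.\ in $\emptyset'$, (F3) gives $Y'\equiv_T\emptyset''$. Applying Corollary \ref{cor:dichotomy} to $Y$, we find a $\Delta^0_2$ set whose jump computes a $\dnr^{\emptyset''}$ function. This is impossible, because that jump is computable from $\emptyset''$.
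\end{proof}

\begin{example}\label{ex:wwkl}
Let $R$ be a low Martin-L\"of random set, and let $\I$ be the ideal generated by its columns. By the theorems of van Lambalgen and Ku\v cera, $\I$ satisfies \WWKL, and hence \DNR. By Stephan's theorem, a Martin-L\"of random set of PA degree computes $\emptyset'$, so $\I$ does not satisfy \WKL. (See \cite{DH} for these results.) By Corollary \ref{cor:same}, $\I$ does not satisfy \RWKL. This recovers the separations of \RWKL{} from \DNR{} and \WWKL{} in \cite{FT,BPS}.
\end{example}

\section{\SRT{} does not imply $\WKL\vee\COH$}\label{sec:srt}

If the function $F$ in Theorem \ref{thm:main} could be made $\{0,1\}$-valued, then by \cite{JSt} every solution would have PA degree or compute a set cohesive for the primitive recursive sets. We show that no computable bound on $F$ is possible, for any tree.

\begin{definition}
A set $Z$ is \emph{tame} if $Z$ computes no computably bounded $\dnr$ function, and $Z'$ computes no computably bounded $\dnr^{\emptyset'}$ function.
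\end{definition}

The empty set is tame, and the tame sets are closed downward under $\leq_T$. Fix a tame $Z$ and a set $A\leq_TZ'$, and write $A^0=A$ and $A^1=\overline A$. We will build an infinite subset $G$ of $A^0$ or $A^1$ such that $Z\oplus G$ is tame. Throughout this section, a \emph{class} is a $\Pi^0_1(Z)$ class, given by an index.

\subsection{Regions}

Let $\Omega$ be the compact space of nonprincipal ultrafilters on $\omega$. Given a dimension $k$, a nonempty $J\subseteq\{0,\ldots,k-1\}$, a set $X$ and a class $\Q$, put
\[[J,X]=\{U\in\Omega^k\mid X\in U_j\text{ for all }j\in J\},\qquad[J,\Q]=\bigcup_{X\in\Q}[J,X].\]
The first set is clopen and the second is open.

\begin{definition}
A \emph{region} is a set obtained from some $\Omega^k$ by removing the sets $[J,\Q]$, for the pairs $(J,\Q)$ in a $Z'$-c.e.\ family.
\end{definition}

Regions are compact. A finite product of regions is a region, and so is the result of removing a further $Z'$-c.e.\ family from a region.

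\begin{lemma}\label{lem:cover}
\
\begin{enumerate}
\item The sets $[J_a,X_a]$, for $a<t$, cover $\Omega^k$ if and only if there is an $m$ such that
\begin{equation}\label{eq:cover}
\forall(x_0,\ldots,x_{k-1})\in[m,\infty)^k\ \exists a<t\ \forall j\in J_a\ (x_j\in X_a).
\end{equation}
\item Emptiness of a region is $\Sigma^0_2(Z)$, uniformly in an index for its family.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the atoms of the Boolean algebra generated by the $X_a$. A nonprincipal ultrafilter contains exactly one atom, which is infinite, and each infinite atom belongs to such an ultrafilter. So both sides of (1) say that for every $k$-tuple of infinite atoms there is an $a$ such that the atoms indexed by $J_a$ are contained in $X_a$.

By compactness and (1), a region is empty exactly when there are a number $m$ and finitely many pairs $(J_a,\Q_a)$ from its family, with repetitions allowed, such that some $(X_a)_a\in\prod_a\Q_a$ satisfies \eqref{eq:cover}. Such tuples form a class, so $Z'$ decides whether there is one. This proves (2).
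\end{proof}

\subsection{Conditions}

\begin{definition}
A \emph{part} is a tuple $\nu=(i,\sigma,J,\Q)$ such that:
\begin{itemize}
\item $i<2$, and the \emph{stem} $\sigma$ is a string with $\sigma\subseteq A^i$,
\item $J$ is a nonempty set of coordinates,
\item $\Q$ is a class of sets extending $\sigma$, and $\sigma\sqsubseteq G\subseteq Y\in\Q$ implies $G\in\Q$.
\end{itemize}
We write $[\nu]$ for $[J,\Q]$. We say $\nu$ \emph{serves $U$ through $Y$} if $Y\in\Q$, $Y\subseteq A^i$ and $U\in[J,Y]$.
\end{definition}

If $\sigma\sqsubseteq\tau\subseteq A^i$, we write $\nu\uh\tau$ for the part $(i,\tau,J,\{Y\in\Q\mid\tau\sqsubseteq Y\})$.

\begin{lemma}\label{lem:serve}
Suppose $\nu=(i,\sigma,J,\Q)$ serves $U$ through $Y$.
\begin{enumerate}
\item If $\sigma\sqsubseteq\tau\subseteq Y$, then $\nu\uh\tau$ serves $U$.
\item If $\nu'$ is a part with the same $i$ and $J$, and $U\in[\nu']$, then $\nu'$ serves $U$.
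\end{enumerate}
\end{lemma}
\begin{proof}
For (1), overwrite the first $|\tau|$ bits of $Y$ with $\tau$. This removes only finitely many elements. For (2), take $Y'$ in the class of $\nu'$ with $U\in[J,Y']$. Since $A^i\in U_j$ for all $j\in J$, the part $\nu'$ serves $U$ through $Y'\cap A^i$.
\end{proof}

\begin{definition}
A \emph{condition} consists of a nonempty region $K$ and a finite set of parts, such that every $U\in K$ is served by one of the parts. A \emph{reservoir} of a part is a set through which it serves some $U\in K$. Parts with no reservoir are always discarded.

One condition \emph{extends} another if each part $(i',\sigma',J',\Q')$ of the first is assigned a \emph{parent} $(i,\sigma,J,\Q)$ in the second, so that $i'=i$, $\sigma\sqsubseteq\sigma'$, $\Q'\subseteq\Q$, and every reservoir of the child is a reservoir of the parent.
\end{definition}

Extension is transitive. The clause about reservoirs follows from the others when $J'=J$ and the new region is contained in the old one. Reservoirs are infinite. By compactness, every condition has a \emph{finite cover}: a list of pairs $(\nu_a,Y_a)$, for $a<t$, such that $Y_a$ is a reservoir of $\nu_a$ and each $U\in K$ is served by some $\nu_a$ through $Y_a$.

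The initial condition has region $\Omega$ and the two parts $(i,\emptyset,\{0\},2^\omega)$, for $i<2$.

\begin{definition}
Let $\theta(G,x)$ be $\Pi^0_1(Z)$. A part with stem $\sigma$ \emph{refutes} $\exists x\,\theta$ if, for every reservoir $Y$, every $x$ and every $\tau$ with $\sigma\sqsubseteq\tau\sqsubseteq Y$, there is a $G$ with $\tau\sqsubseteq G\subseteq Y$ and $\neg\theta(G,x)$.
\end{definition}

This property passes from a parent to its children.

\begin{lemma}\label{lem:generic}
Given $\theta$ and $x$, every condition has an extension in which each stem has at least $x$ elements, and in which, for each part whose parent refutes $\exists x\,\theta$, every $G$ extending the stem satisfies $\neg\theta(G,x)$.
\end{lemma}
\begin{proof}
Take a finite cover $(\nu_a,Y_a)$. If $\nu_a$ refutes $\exists x\,\theta$, some subset of $Y_a$ extending its stem satisfies the $\Sigma^0_1(Z)$ formula $\neg\theta(G,x)$. Let $\rho_a$ be an initial segment of that subset which extends the stem and witnesses this. Otherwise let $\rho_a$ be the stem. Extend $\rho_a$ to a string $\tau_a\subseteq Y_a$ with at least $x$ elements. By Lemma \ref{lem:serve}(1), the same region with the parts $\nu_a\uh\tau_a$ is a condition.
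\end{proof}

\subsection{Controlling $Z\oplus G$}

In this subsection and the next, fix an index $e$ and a computable function $d\geq1$. A part \emph{settles} $(e,d)$ if there is no $G$ in its class such that $\Phi_e^{Z\oplus G}$ is a $d$-bounded $\dnr$ function. This property also passes to children.

\begin{lemma}\label{lem:first}
Every condition has an extension in which all parts settle $(e,d)$.
\end{lemma}
\begin{proof}
It suffices to reduce the number of parts which do not settle $(e,d)$. Let $\nu=(i,\sigma,J,\Q)$ be one, and let $K\subseteq\Omega^k$ be the region. Let $\Q^*$ be the class of those $Y\in\Q$ for which there are no $\tau$ and $n$ with $\sigma\sqsubseteq\tau\subseteq Y$ and $\Phi_e^{Z\oplus\tau}(n){\downarrow}=\Phi_n(n){\downarrow}$. Put $\nu^*=(i,\sigma,J,\Q^*)$.

Take a finite cover. For each pair $(\nu,Y)$ in it with $Y\notin\Q^*$, choose a $\tau$ witnessing this, and add the part $\nu\uh\tau$, which settles $(e,d)$. Then replace $\nu$ by $\nu^*$. By Lemma \ref{lem:serve}(1) we still have a condition. It remains to deal with $\nu^*$.

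If $K\not\subseteq[\nu^*]$, replace $K$ by the nonempty region $K\setminus[\nu^*]$. Then $\nu^*$ has no reservoir, and is discarded.

Suppose $K\subseteq[\nu^*]$. Then $\Omega^k$ is covered by $[\nu^*]$ and the sets removed to form $K$. By compactness and Lemma \ref{lem:cover}(1), there are numbers $t$ and $m$, and pairs $(J_b,\Q_b)$ for $b<u$ from the family defining $K$, such that the following class $\C$ is nonempty. Its members are the tuples
\[(Y_0,\ldots,Y_{t-1},X_0,\ldots,X_{u-1})\in(\Q^*)^t\times\prod_{b<u}\Q_b\]
for which the pairs $(J,Y_a)$ and $(J_b,X_b)$ together satisfy \eqref{eq:cover}. For every member of $\C$, the sets $[J,Y_a]$ cover $K$.

Let $\Q_{n,y}$ be the class of those $Y\in\Q^*$ for which there is no $\tau$ with $\sigma\sqsubseteq\tau\subseteq Y$ and $\Phi_e^{Z\oplus\tau}(n){\downarrow}=y$. Let $\C_{n,y}$ consist of the members of $\C$ in which every $Y_a$ lies in $\Q_{n,y}$. If $\Phi_n(n)=y$, then $\Q_{n,y}=\Q^*$, so $\C_{n,y}=\C$ is nonempty. Suppose that for every $n$ there were a $y<d(n)$ with $\C_{n,y}$ empty. By searching for one, $Z$ would compute a $d$-bounded $\dnr$ function. Since $Z$ is tame, we may fix an $n$ such that $\C_{n,y}$ is nonempty for all $y<d(n)$.

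Thus $K\subseteq[J,\Q_{n,y}]$ for each $y<d(n)$. Put $\Q'=\bigcap_{y<d(n)}\Q_{n,y}$. Given $U\in K$, choose for each $y<d(n)$ a member of $\Q_{n,y}$ lying in all the $U_j$ with $j\in J$. The intersection of these sets lies in $\Q'$ and in the same ultrafilters. So $K\subseteq[J,\Q']$, and by Lemma \ref{lem:serve}(2) we may replace $\nu^*$ by $(i,\sigma,J,\Q')$. This part settles $(e,d)$, because for $G\in\Q'$ the computation $\Phi_e^{Z\oplus G}(n)$ does not converge to a value below $d(n)$.
\end{proof}

\subsection{Controlling the Jump}

A \emph{valuation} is a finite partial function $v$ from $\omega$ to $\omega$. It is \emph{correct} if $\Phi_n^{\emptyset'}(n){\downarrow}=v(n)$ for all $n\in\dom(v)$. Let $S_v(G)$ be the statement
\[\exists n\in\dom(v)\ \ \Phi_e^{(Z\oplus G)'}(n){\downarrow}=v(n).\]
It is $\Sigma^0_2(Z)$, so we write it as $\exists x\,\theta_v(G,x)$, where $\theta_v$ is $\Pi^0_1(Z)$ uniformly in $v$.

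\begin{definition}
A part \emph{jump-settles} $(e,d)$ if one of the following holds.
\begin{enumerate}
\item[(i)] For some correct $v$, every $G$ in its class satisfies $S_v$.
\item[(ii)] There is an $n$ such that, for each $y<d(n)$, the part refutes $S_v$ for some $v$ with $v(n)=y$.
\end{enumerate}
\end{definition}

Both clauses pass to children.

\begin{lemma}\label{lem:second}
Every condition has an extension in which all parts jump-settle $(e,d)$.
\end{lemma}
\begin{proof}
Call a part \emph{pending} if it does not jump-settle $(e,d)$. Assuming there is a pending part, we reduce the number of them. Let $K$ be the region.

Given a pending part $\nu=(i,\sigma,J,\Q)$, a string $\tau$ with $\sigma\sqsubseteq\tau\subseteq A^i$, a number $x$ and a valuation $v$, let $\nu[\tau,x,v]$ be the part
\[\big(i,\ \tau,\ J,\ \{Y\in\Q\mid\tau\sqsubseteq Y,\text{ and }\theta_v(G,x)\text{ whenever }\tau\sqsubseteq G\subseteq Y\}\big).\]
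Let $L_v$ be obtained from $K$ by removing the sets $[\nu[\tau,x,v]]$, for all such $\nu$, $\tau$ and $x$. Since $A\leq_TZ'$, this is a region, uniformly in $v$.

\emph{Case 1: $L_v$ is empty for some correct $v$.}
By compactness, $K$ is covered by finitely many sets $[\mu_0],\ldots,[\mu_r]$, where each $\mu_a$ has the form $\nu[\tau,x,v]$. Take $r$ minimal. Then $K'=K\setminus\bigcup_{a>0}[\mu_a]$ is a nonempty region contained in $[\mu_0]$. Replace $K$ by $K'$, and replace by $\mu_0$ the pending part from which $\mu_0$ was formed. The result is a condition by Lemma \ref{lem:serve}(2), and $\mu_0$ satisfies (i).

\emph{Case 2: $L_v$ is nonempty for every correct $v$.}
Fix a finite cover $(\nu_a,Y_a)$, for $a<t$, and a computable bijection between $\omega$ and $\omega^t$. For each $p$, compute distinct indices $n(p,0),\ldots,n(p,t-1)$ such that, whenever $\Phi_p^{\emptyset'}(p)$ converges to the code of $(y_0,\ldots,y_{t-1})$,
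\[\Phi^{\emptyset'}_{n(p,a)}(n(p,a))=y_a\qquad\text{for all }a<t.\]
Let $B_p=\{y\in\omega^t\mid y_a<d(n(p,a))\text{ for all }a<t\}$. For $y\in B_p$, let $v(p,y)$ be the valuation sending each $n(p,a)$ to $y_a$.

Suppose that for every $p$ there is a $y\in B_p$ with $L_{v(p,y)}$ empty. By Lemma \ref{lem:cover}(2), $Z'$ can find one. Its code differs from $\Phi_p^{\emptyset'}(p)$, since otherwise $v(p,y)$ would be correct. So $Z'$ computes a computably bounded $\dnr^{\emptyset'}$ function, contrary to tameness. We may therefore fix a $p$ such that $L_{v(p,y)}$ is nonempty for every $y\in B_p$.

The new region is
\[K'=\prod_{y\in B_p}L_{v(p,y)}.\]
Its points are families $(U^y)_{y\in B_p}$ of points of $K$, and its coordinates are pairs $(y,j)$. Call $E\subseteq B_p$ \emph{$a$-full} if $y_a$ takes every value below $d(n(p,a))$ as $y$ ranges over $E$. For each $a<t$ and each $a$-full $E$, we give $\nu_a=(i,\sigma,J,\Q)$ the child
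\[\nu_{a,E}=(i,\sigma,E\times J,\Q).\]
These are all the parts of the new condition.

We check that every $(U^y)_y\in K'$ is served. Let $E_a$ be the set of $y$ such that $\nu_a$ serves $U^y$ through $Y_a$. The sets $E_a$ cover $B_p$. Suppose that no $E_a$ is $a$-full. For each $a$, choose a value $y_a<d(n(p,a))$ which is not the $a$-th entry of any member of $E_a$. Then $(y_0,\ldots,y_{t-1})\in B_p$ belongs to no $E_a$, which is impossible. So some $E_a$ is $a$-full, and $\nu_{a,E_a}$ serves $(U^y)_y$ through $Y_a$.

Now let $Y$ be a reservoir of $\nu_{a,E}$. For each $y\in E$ there is a point
\[U^y\in L_{v(p,y)}\cap[J,Y].\]
In particular $Y$ is a reservoir of $\nu_a$, so we have an extension.

If $\nu_a$ was not pending, neither is $\nu_{a,E}$. Suppose $\nu_a$ was pending, and let $y\in E$ and $v=v(p,y)$. We claim that $\nu_{a,E}$ refutes $S_v$. If not, there are a reservoir $Y$, a number $x$ and a $\tau$ with $\sigma\sqsubseteq\tau\sqsubseteq Y$, such that $\theta_v(G,x)$ holds whenever $\tau\sqsubseteq G\subseteq Y$. Then $Y$ is in the class of $\nu_a[\tau,x,v]$. So the point $U^y$ above lies in $[\nu_a[\tau,x,v]]$, contradicting $U^y\in L_v$. This proves the claim. Since $E$ is $a$-full, $\nu_{a,E}$ satisfies (ii) with $n=n(p,a)$. Thus no pending parts remain.
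\end{proof}

\begin{theorem}\label{thm:tame}
If $Z$ is tame and $A\leq_TZ'$, there is an infinite subset $G$ of $A$ or of $\overline A$ such that $Z\oplus G$ is tame.
\end{theorem}
\begin{proof}
Starting from the initial condition, build a sequence of conditions, each extending the last. Apply Lemmas \ref{lem:first} and \ref{lem:second} to every pair $(e,d)$, and apply Lemma \ref{lem:generic} infinitely often to every pair $(\theta,x)$. Each condition has a finite, nonzero number of parts. By K\"onig's lemma there is a sequence of parts $\nu_s=(i,\sigma_s,J_s,\Q_s)$, one from each condition, in which each is the parent of the next.

Let $G=\bigcup_s\sigma_s$. It is an infinite subset of $A^i$. For $s'\geq s$, a reservoir of $\nu_{s'}$ is a member of $\Q_s$ extending $\sigma_{s'}$. Since $\Q_s$ is closed, $G\in\Q_s$. Also, if some $\nu_s$ refutes $\exists x\,\theta$, then the later applications of Lemma \ref{lem:generic} give $\neg\theta(G,x)$ for every $x$.

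Fix $(e,d)$. Some $\nu_s$ settles $(e,d)$, so $\Phi_e^{Z\oplus G}$ is not a $d$-bounded $\dnr$ function. Some $\nu_s$ also jump-settles $(e,d)$. Under (i), $\Phi_e^{(Z\oplus G)'}(n)=\Phi_n^{\emptyset'}(n)$ for some $n$. Under (ii), there is an $n$ such that $\Phi_e^{(Z\oplus G)'}(n)$ does not converge to any value below $d(n)$. In neither case is $\Phi_e^{(Z\oplus G)'}$ a $d$-bounded $\dnr^{\emptyset'}$ function.
\end{proof}

\begin{theorem}\label{thm:model}
There is a Turing ideal which satisfies \SRT{} and all of whose members are tame.
\end{theorem}
\begin{proof}
Let $Z_0=\emptyset$. Using Theorem \ref{thm:tame}, build tame sets $Z_{n+1}=Z_n\oplus G_n$ so that, for each $m$ and each $A\leq_TZ_m'$, some $G_n$ with $n\geq m$ is an infinite subset of $A$ or of $\overline A$. By (F4), the ideal generated by the $Z_n$ satisfies \SRT.
\end{proof}

\begin{cor}
Neither \SRT{} nor \RWKL{} implies $\WKL\vee\COH$, even over $\omega$-models. The $\dnr$ functions in Theorem \ref{thm:main} and Corollary \ref{cor:dichotomy} cannot be required to be computably bounded.
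\end{cor}
\begin{proof}
The ideal of Theorem \ref{thm:model} satisfies \RWKL, since \SRT{} implies \RWKL{} \cite{Flood}. It contains no set of PA degree, so \WKL{} fails, and \COH{} fails by (F5). In particular every computable infinite binary tree has an infinite homogeneous set which is tame, and such a set satisfies neither alternative of the bounded dichotomy.
\end{proof}

\section{Further Questions}

Our results concern $\omega$-models. Lemma \ref{lem:path}, and the passage from a finite class to one of its members, use more induction than \RCA{} provides.

\begin{question}
Does $\RCA+\RWKL$ prove that either \WKL{} holds, or for every $X$ there is a set which is hyperimmune relative to $X$?
\end{question}

By Theorem \ref{thm:main} and (F3), an infinite $\Delta^0_2$ homogeneous set for $T$ is high or has PA degree. We do not know whether the first alternative is needed.

\begin{question}
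Is there a computable infinite binary tree all of whose infinite $\Delta^0_2$ homogeneous sets have PA degree?
\end{question}

Finally, the tree $T$ defeats every low or computably dominated set which is not of PA degree, but we have not shown that it is a hardest instance. The following question of Patey \cite{PateyOpen} is not settled here.

\begin{question}
Is there a computable instance of \RWKL{} each of whose solutions computes a solution to every computable instance?
\end{question}

\end{document}
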